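\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Stabilization of Kac polynomials by counting endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zveryk's theorem that the top coefficients of the Kac polynomials $A_{d+n\delta}$ stabilize as $n\to\infty$, and of his formula for the limit. The proof rests on one estimate for the average number of endomorphisms of a representation. It covers divisible dimension vectors, gives an explicit stable range, and identifies the connectivity assumption that the formula requires.
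\end{abstract}

\maketitle

\section{Introduction}
The Kac polynomial $A_d(q)$ of a quiver $Q$ counts the absolutely indecomposable representations of dimension vector $d$ over $\F_q$ \cite{Kac}. Its top coefficients are known to stabilize in two regimes. Hennecart \cite{Hen} showed this when the number of arrows grows, and Zveryk \cite{Zve} when the dimension vector grows along a string $d+n\delta$. Both authors start from Hua's formula \cite{Hua}.

In this paper, we prove Zveryk's theorem directly from the definition of $A_d(q)$. Let $Q$ be a finite quiver without loops, with vertex set $Q_0$ and Cartan form $(\cdot,\cdot)$. We consider dimension vectors $d$ and $\delta\ne0$ such that
\begin{itemize}
    \item[(A)] $(e_i,\delta)<0$ for all $i\in\supp(d+\delta)$;
    \item[(B)] any two vertices of $\supp(d+\delta)$ are joined by an unoriented path inside $\supp(d+\delta)$, each edge of which has an endpoint in $\supp\delta$.
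\end{itemize}
These conditions follow from the assumptions of \cite{Zve} (see Remark \ref{r:hyp}). The main result is as follows (Theorem \ref{t:main}).

\begin{theorem}\label{t:intro}
    Assume {\rm (A)} and {\rm (B)}, and let $a_k^{(d+n\delta)}$ be the coefficient of $q^{\deg A_{d+n\delta}-k}$ in $A_{d+n\delta}(q)$. For each $k\ge0$ and all sufficiently large $n$, this number equals the coefficient of $t^k$ in
    \begin{equation}\label{eq:limit}
        F(t):=\frac{(1-t)\,p(t)^{|\supp\delta|}}{\prod_{i\notin\supp\delta}\prod_{l=1}^{d_i}(1-t^l)},
        \qquad\text{where}\quad p(t):=\prod_{l\ge1}\frac1{1-t^l}.
    \end{equation}
\end{theorem}

This contains \cite[Theorems 1.1 and 4.3]{Zve}. The proof given there applies to indivisible $d+n\delta$. It expands the logarithm of Hua's generating function as a sum over nested decompositions of $d+n\delta$, reduces to decompositions with two parts, and maximizes a quadratic form over those. We need none of these steps. If every representation had only scalar endomorphisms, the Kac polynomial would be the number of representations divided by the order of the base change group modulo scalars, and this ratio gives \eqref{eq:limit}. The error is controlled by the average number of extra endomorphisms, which we bound one vertex at a time. The only results we quote are the normal forms of a matrix and the fact that $A_d(q)$ is a polynomial.

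The same argument also gives
\begin{itemize}
    \item a stable range that is linear in $n$, whether or not $d+n\delta$ is divisible (Theorem \ref{t:main});
    \item the limit when (B) fails, which shows that (B) cannot be weakened (Theorem \ref{t:relaxed}).
\end{itemize}

Several ingredients are classical. Counting pairs of a representation and an endomorphism by Jordan type goes back to Kac (see \cite{Kac} and the exposition in \cite[\S6]{CB}). It also underlies Hua's formula, and Yau \cite{Yau} counts such pairs for quivers with many arrows. The completed square in Lemma \ref{l:matrices}(i) is a one-arrow version of an identity used in Kac's study of the fundamental region and in \cite[Lemma 3.2]{Zve}. Our contribution is to apply it before summing over endomorphisms, so that the sum factors over the vertices and no exact formula for $A_d(q)$ is required.

In Section 2, we fix notation. In Section 3, we estimate the average number of endomorphisms. In Section 4, we deduce Theorem \ref{t:intro}. In Section 5, which the main result does not depend on, we relax the assumptions and discuss a conjecture from \cite{Zve}.

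\section{Kac Polynomials and Quiver Representations}

Let $Q=(Q_0,Q_1)$ be a finite quiver without loops. Its \textbf{Euler form} and \textbf{Cartan form} are
\[
\langle d,v\rangle:=\sum_{i\in Q_0}d_iv_i-\sum_{i\to j}d_iv_j,\qquad (d,v):=\langle d,v\rangle+\langle v,d\rangle,
\]
where arrows are counted with multiplicity. If $e_i$ is the coordinate vector of a vertex $i$, then for any dimension vector $\tau$
\begin{equation}\label{eq:neighbors}
    \sum_{i\to j}\tau_j+\sum_{j\to i}\tau_j=2\tau_i-(e_i,\tau),
\end{equation}
the sums being over the arrows leaving and entering $i$. Vertices of dimension zero can be deleted, so from now on $\tau$ denotes a dimension vector with all $\tau_i\ge1$.

\subsection{Representations and endomorphisms}
Put
\[
R:=\prod_{\alpha:i\to j}\Mat_{\tau_j\times\tau_i}(\F_q),\qquad
G:=\prod_{i\in Q_0}\GL_{\tau_i}(\F_q),\qquad
\phi_\tau(t):=\prod_{i\in Q_0}\prod_{l=1}^{\tau_i}(1-t^l).
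\]
The $G$-orbits in $R$ are the isomorphism classes of representations of dimension $\tau$, and
\begin{equation}\label{eq:ratio}
    |G|/|R|=q^{\langle\tau,\tau\rangle}\phi_\tau(q^{-1}).
\end{equation}
For $x\in R$, the algebra $\End x$ consists of the tuples $f\in\prod_i\Mat_{\tau_i}(\F_q)$ with $f_jx_\alpha=x_\alpha f_i$ for all $\alpha:i\to j$. Its unit group $\Aut x$ is the stabilizer of $x$ in $G$. We call $f$ \textbf{central} if every $f_i$ is a scalar matrix, where the scalar may depend on $i$. We write $N(x)$ for the number of noncentral endomorphisms of $x$.

We call $x$ \textbf{connected} if the arrows with $x_\alpha\ne0$ form a connected graph on $Q_0$. The matrix of an arrow $i\to j$ vanishes with probability $q^{-\tau_i\tau_j}$. Hence the proportion of connected elements of $R$ is $\kappa_\tau(q^{-1})$, where
\begin{equation}\label{eq:kappa}
    \kappa_\tau(t):=\sum_{\substack{E\subset Q_1\\ (Q_0,E)\text{ connected}}}\ \prod_{(i\to j)\in E}(1-t^{\tau_i\tau_j})\prod_{(i\to j)\notin E}t^{\tau_i\tau_j}.
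\end{equation}

\subsection{Kac polynomials}
A representation is \textbf{absolutely indecomposable} if it is indecomposable over $\overline{\F}_q$. By \cite[\S1.15]{Kac}, there is a polynomial $A_\tau$, the \textbf{Kac polynomial}, whose value at every prime power $q$ is the number of $G$-orbits of absolutely indecomposable elements of $R$.

The symbol $O(\cdot)$ always refers to $q\to\infty$ through prime powers, with the quiver and all dimensions fixed. The implied constants may depend on the dimensions. This is harmless, because we turn our estimate into an exact congruence before letting $\tau$ vary.

\section{Endomorphisms of Quiver Representations}

For $f\in\Mat_a(\F_q)$ and $g\in\Mat_b(\F_q)$ with $a,b\ge1$, let $r(f,g)$ be the rank of the linear map $y\mapsto gy-yf$ on $\Mat_{b\times a}(\F_q)$. Put $r(f):=r(f,f)$, and let $s(f)$ be the degree of the minimal polynomial of $f$.

\begin{lemma}\label{l:matrices}\
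\begin{itemize}
    \item[(i)] $r(f,g)\ge\frac{b}{2a}\,r(f)+\frac{a}{2b}\,r(g)$.
    \item[(ii)] $r(f)\ge a\,(s(f)-1)$.
    \item[(iii)] The sum of $q^{-r(f)}$ over all $f\in\Mat_a(\F_q)$ with $s(f)=s$ is $O(q^s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Ranks and minimal polynomials can be computed over $\overline{\F}_q$. For $\lambda\in\overline{\F}_q$ and $k\ge1$, let $u_{\lambda,k}$ be the number of Jordan blocks of $f$ with eigenvalue $\lambda$ and size at least $k$. The integer vector $u$ has exactly $s(f)$ nonzero entries, and they add up to $a$. Define $v$ in the same way for $g$.

The maps intertwining two Jordan blocks of sizes $l$ and $l'$ form a space of dimension $\min(l,l')$ if the eigenvalues agree, and $0$ otherwise. In both cases, this is the number of indices $(\lambda,k)$ at which both blocks are counted. Summing over pairs of blocks, we get
\[
r(f,g)=ab-u\cdot v,\qquad r(f)=a^2-\|u\|^2,\qquad r(g)=b^2-\|v\|^2.
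\]
The left side of (i) therefore exceeds the right side by $\|bu-av\|^2/(2ab)\ge0$. Every entry of $u$ is at most $a-s(f)+1$, so $\|u\|^2\le a(a-s(f)+1)$, which is (ii).

For (iii), let $q\ge2a$. The centralizer of $f$ in $\Mat_a(\F_q)$ has $q^{a^2-r(f)}$ elements. At least half of them are invertible, since each coset $z+\F_q\cdot\mathrm{Id}$ contains at most $a$ singular matrices. So the conjugacy class of $f$ has at most $2q^{r(f)}$ elements and contributes at most $2$ to the sum. There are $q^s$ monic polynomials of degree $s$. Each is the minimal polynomial of at most $(2^s)^a$ classes, because the invariant factors are among its monic divisors. This proves (iii).
\end{proof}

\begin{corollary}\label{c:average}
    Let $m\ge1$, and suppose that $(e_i,\tau)\le-2m$ for every $i$ with $\tau_i\ge2$. Then
    \[
    \frac1{|R|}\sum_{x\in R}N(x)=O\bigl(q^{|Q_0|+1-m}\bigr).
    \]
\end{corollary}

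\begin{proof}
A given tuple $f=(f_i)$ is an endomorphism of a proportion $q^{-c(f)}$ of all $x\in R$, where $c(f):=\sum_{i\to j}r(f_i,f_j)$. Thus the average of $N$ is the sum of $q^{-c(f)}$ over all noncentral $f$. By Lemma \ref{l:matrices}(i) and \eqref{eq:neighbors}, and then by Lemma \ref{l:matrices}(ii),
\[
c(f)\ge\sum_{i\in Q_0}\Bigl(1-\frac{(e_i,\tau)}{2\tau_i}\Bigr)r(f_i)\ge\sum_{i\in Q_0}\Bigl(r(f_i)+m\bigl(s(f_i)-1\bigr)\Bigr).
\]
Here a vertex with $\tau_i=1$ contributes zero to both sums.

Fix integers $0\le k_i<\tau_i$. By Lemma \ref{l:matrices}(iii), the tuples with $s(f_i)=1+k_i$ for all $i$ contribute at most
\[
\prod_{i\in Q_0}\Bigl(q^{-mk_i}\sum_{s(f_i)=1+k_i}q^{-r(f_i)}\Bigr)=O\bigl(q^{|Q_0|-(m-1)\sum_ik_i}\bigr).
\]
There are finitely many choices of $(k_i)$, and $f$ is noncentral exactly when $\sum_ik_i\ge1$.
\end{proof}

\section{Stabilization for Kac Polynomials}

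We first compute the top coefficients for a single dimension vector.

\begin{proposition}\label{p:top}
    Let $M\ge1$ be an integer, and suppose that $(e_i,\tau)\le-2(M+|Q_0|)$ for every $i$ with $\tau_i\ge2$. Then
    \[
    t^{1-\langle\tau,\tau\rangle}A_\tau(t^{-1})\equiv\frac{(1-t)\,\kappa_\tau(t)}{\phi_\tau(t)}\pmod{t^M\mathbb Q[[t]]}.
    \]
\end{proposition}

\begin{proof}
Set $w(x):=|\Aut x|$ if $x$ is absolutely indecomposable, and $w(x):=0$ otherwise. By the orbit-stabilizer formula, $\sum_{x\in R}w(x)=|G|\,A_\tau(q)$.

If $x$ is not connected, it is decomposable and $w(x)=0$. If $x$ is connected, its only central endomorphisms are the $q$ multiples of the identity, and we claim that
\[
|w(x)-(q-1)|\le N(x).
\]
Indeed, if $x$ is absolutely indecomposable, the left side is the number of noncentral automorphisms. Otherwise $x$ has a nontrivial idempotent over $\overline{\F}_q$. Since $\End x$ is defined by linear equations, this forces $\dim\End x\ge2$, and so $N(x)\ge q^2-q\ge q-1$.

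Summing over $x$, we obtain
\[
\Bigl|\,|G|\,A_\tau(q)-(q-1)\,\kappa_\tau(q^{-1})\,|R|\,\Bigr|\le\sum_{x\in R}N(x).
\]
Divide by $q|R|$, and apply \eqref{eq:ratio} and Corollary \ref{c:average} with $m=M+|Q_0|$. This shows that the Laurent polynomial
\[
L(t):=\phi_\tau(t)\,t^{1-\langle\tau,\tau\rangle}A_\tau(t^{-1})-(1-t)\,\kappa_\tau(t)
\]
satisfies $L(q^{-1})=O(q^{-M})$. Hence $L$ has no terms of degree less than $M$. It remains to divide by $\phi_\tau(t)$, which is a unit of $\mathbb Q[[t]]$.
\end{proof}

\begin{theorem}\label{t:main}
    Assume {\rm (A)} and {\rm (B)}. Let $M\ge1$ and $n\ge2(M+|Q_0|+\max_id_i)$ be integers, and put $\tau:=d+n\delta$. Then $A_\tau$ has degree $1-\langle\tau,\tau\rangle$, and
    \[
    \sum_{k\ge0}a_k^{(\tau)}t^k\equiv F(t)\pmod{t^M}.
    \]
\end{theorem}

\begin{proof}
Deleting the vertices outside $\supp(d+\delta)$ preserves the hypotheses and changes neither $A_\tau$ nor $F$, so we may assume that all $\tau_i\ge1$. By (A),
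\[
(e_i,\tau)\le2d_i-n\le-2(M+|Q_0|)
\]
for all $i$, so Proposition \ref{p:top} applies.

By (B), a representation that is not connected vanishes on some arrow with an endpoint in $\supp\delta$. The matrix of such an arrow has at least $n$ entries. Thus $0\le1-\kappa_\tau(q^{-1})\le|Q_1|\,q^{-n}$, which gives $\kappa_\tau(t)\equiv1\pmod{t^n}$. Also $(1-t)/\phi_\tau(t)\equiv F(t)\pmod{t^n}$, because $\tau_i\ge n$ on $\supp\delta$ and $\tau_i=d_i$ elsewhere. As $n\ge M$, we conclude that
\[
t^{1-\langle\tau,\tau\rangle}A_\tau(t^{-1})\equiv F(t)\pmod{t^M\mathbb Q[[t]]}.
\]
Since $F(0)=1$, the degree of $A_\tau$ is $1-\langle\tau,\tau\rangle$, and the left side is $\sum_ka_k^{(\tau)}t^k$.
\end{proof}

Taking $M=k+1$ proves Theorem \ref{t:intro}.

\begin{remark}\label{r:hyp}
Condition $(\ast)$ of \cite{Zve}, taken for the Cartan form, requires that $(e_i,\delta)<0$ for all $i\in Q_0$ and that any two distinct components of $\supp\delta$ have a common neighbor. The inequalities give (A). They also show that every vertex outside $\supp\delta$ has a neighbor in $\supp\delta$, so for (B) it suffices to join the components of $\supp\delta$ to one another.

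In \cite[Theorem 4.3]{Zve}, the vector $\delta$ is an imaginary root. Its support is then connected, and (B) holds for every $d$. In \cite[Lemmas 3.2 and 4.2]{Zve}, the support of $\delta$ may be disconnected, but $\supp d=Q_0$. The common neighbors then lie in $\supp(d+\delta)$, and (B) holds again. Theorem \ref{t:main} therefore covers both settings.
\end{remark}

\section{Relaxing the Conditions}

Condition (B) was used only to discard the factor $\kappa_\tau$. This factor is a reliability polynomial of the underlying graph; for $\tau=(1,\ldots,1)$, its appearance is the known relation between Kac and Tutte polynomials (see \cite{AMRV}). We now keep it.

Assume that $\delta\ne0$ and $\supp(d+\delta)=Q_0$. Assume also that $Q$ is connected, since otherwise $A_{d+n\delta}=0$ for all $n\ge1$. Let $\kappa(t)$ be obtained from \eqref{eq:kappa} by replacing $t^{\tau_i\tau_j}$ with $0$ for the arrows meeting $\supp\delta$, and with $t^{d_id_j}$ for the other arrows.

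\begin{theorem}\label{t:relaxed}
    Suppose that $(e_i,\delta)<0$ at every vertex, except possibly those with $\delta_i=0$ and $d_i=1$. Then each $a_k^{(d+n\delta)}$ is eventually constant in $n$, and the limits have generating function $\kappa(t)F(t)$. This equals $F(t)$ if and only if {\rm (B)} holds.
\end{theorem}

\begin{proof}
For any fixed $M$, Proposition \ref{p:top} applies to $\tau=d+n\delta$ once $n$ is large. Modulo $t^n$, we have $\kappa_\tau\equiv\kappa$ and $(1-t)/\phi_\tau\equiv F$. Moreover $\kappa(0)=1$ because $Q$ is connected, so $\deg A_\tau=1-\langle\tau,\tau\rangle$ for large $n$. This proves the first claim.

For $0<t<1$, delete each arrow $i\to j$ not meeting $\supp\delta$ independently with probability $t^{d_id_j}$. Then $\kappa(t)$ is the probability that $Q$ remains connected. It equals $1$ exactly when $Q$ remains connected after all these arrows are deleted, which is (B).
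\end{proof}

\begin{example}
Let $Q$ have three arrows $1\to2$, one arrow $2\to3$ and three arrows $3\to4$. Take $\delta=(1,1,0,0)$ and $d=(1,1,1,1)$. The numbers $(e_i,\delta)$ are $-1,-1,-1,0$, so Theorem \ref{t:relaxed} applies, with $\kappa(t)=1-t^3$. The limit is
\[
(1+t+t^2)\,p(t)^2,\qquad\text{whereas}\qquad F(t)=\frac{p(t)^2}{1-t}.
\]
The numbers $(e_i,d)$ are $-1,-2,-2,-1$, the support of $\delta$ is connected, and every $d+n\delta$ is indivisible. Hence the hypotheses of \cite[Conjecture 5.3]{Zve} hold. That conjecture predicts the limit $F(t)$ when $(\ast)$ is weakened to $(e_i,\delta)\le0$ and all $(e_i,d)<0$, so it needs a further assumption such as (B). We do not address the conjecture with (B) added, nor the general stabilization statement under the weak inequalities \cite[Theorem 5.2]{Zve}.
\end{example}

\end{document}
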